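\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sfl}{sf}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Riemannian spin manifolds as limits of fuzzy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
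\maketitle

\begin{abstract}
Every closed connected Riemannian spin manifold, equipped with two spinor fields having opposite Dirac operators, is shown to be a limit of fuzzy spaces. These are finite real spectral triples over full matrix algebras and obey the first-order condition exactly. The KO-dimension is that of the manifold, and the Clifford type depends only on the dimension. Convergence holds in the norm resolvent sense and in the spectral propinquity, and respects the real structure and the chirality. An index argument shows that the doubling cannot be avoided, and determines, up to multiplicity, which twisted Dirac operators are limits. In even dimensions one spinor field suffices if the chirality operator is given up.
\end{abstract}

\section{Introduction}

A finite model of a space is useful to the extent that the space can be recovered from it in a limit. In non-commutative geometry a Riemannian spin manifold is described by a real spectral triple \cite{Connes}, so the natural finite models are real spectral triples with a finite-dimensional Hilbert space. Barrett \cite{Barrett} singled out a class of these, the fuzzy spaces, in which the algebra is a full matrix algebra and a spinor field is a matrix with values in a fixed Clifford module. He showed that the axioms force the Dirac operator to be built from commutators and anticommutators. He also constructed a fuzzy 2-sphere whose eigenvalues, below a cut-off, are those of two spinor fields on the round sphere. This raises two questions: which manifolds can be approximated by fuzzy spaces, and whether the doubling of the fermions is a general phenomenon.

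Later work on the first question has concentrated on homogeneous spaces. Barrett and Gaunt \cite{BG} constructed real spectral triples for flat 2-tori and computed their eigenvalues. Rieffel \cite{Rieffel} defined Dirac operators on the matrix algebras attached to a coadjoint orbit and proved that the associated quantum metric spaces converge to the orbit. He points out that his triples do not converge to that of the orbit in Latr\'emoli\`ere's spectral propinquity \cite{LatSpec}, a distance that controls the Dirac operator as well as the metric. Latr\'emoli\`ere proved convergence in this distance for fuzzy tori, including cases with a non-commutative limit. In \cite{LatTori} the limit is a non-standard spectral triple. In \cite{LatTwist} it is a multiple of the flat one, but the finite triples are twisted, meaning that the commutator with the Dirac operator is modified. For metrics alone, any compact metric space is a limit of full matrix algebras \cite{LatAnnex,AL}.

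This paper treats an arbitrary closed connected Riemannian spin manifold, of any dimension $d\geq1$, with no symmetry or symplectic structure assumed. The main result is that the operator $D_S\oplus-D_S$, where $D_S$ is the Dirac operator of the manifold, is a limit of fuzzy spaces of type $(9,d+9)$. All of the axioms in \cite{Barrett} hold exactly at each stage. The eigenvalues converge with the right multiplicities and there are no spurious ones. The metric, the chirality and the real structure converge too. If $d$ is even, the single operator $D_S$ is a limit of fuzzy spaces of KO-dimension $d-1$, which have no chirality. The definitions and precise statements are in \S\ref{sec:definitions}.

The construction starts in \S\ref{sec:product}, where a matrix is replaced by a function of two points of the manifold. A large non-negative mass confines the fields to a smooth profile around the diagonal. This adapts Wilson's lattice mass term \cite{Wilson}; see \cite{CGJ} for norm resolvent convergence on flat lattices and \cite{FM} for a Wilson term without a lattice. The model is made finite in \S\ref{sec:finite}. At that stage it still violates the first-order condition, and the offending term is then generated by heavy auxiliary fields. This is the seesaw mechanism, used in the manner of the perturbation gadgets of quantum complexity theory \cite{KKR}. Further heavy fields contract the off-diagonal directions of the state space, an idea taken from \cite{LatAnnex,AL}. Convergence of the eigenvalues and convergence in the spectral propinquity are deduced in \S\ref{sec:convergence}.

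The second question is the subject of \S\ref{sec:doubling}. Barrett suggested that only trivial spinor data can be approximated by a fuzzy space. It is proved here, for a much weaker notion of convergence, that all index pairings of a limit vanish. This is an analogue of the Nielsen--Ninomiya theorem \cite{NN}, and it shows that one spinor field is never a limit of fuzzy spaces of KO-dimension $d$. For twisted Dirac operators the condition is also sufficient, after passing to a multiple. Only a possible torsion obstruction is left undecided.

The approximations differ from the fuzzy sphere in some respects. They do not preserve the isometry group, the matrices with bounded commutator are nearly diagonal, and no attempt is made to minimise the matrix size or the Clifford type. What they show, for the integrals over Dirac operators proposed in \cite{Barrett}, is that with one fixed Clifford type the domains of integration come arbitrarily close to every closed connected spin $d$-manifold.

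\section{Fuzzy spaces and manifolds}\label{sec:definitions}

Inner products are antilinear in the first argument. The KO-dimension $s$ is an integer modulo 8 and determines the following signs.
$$\begin{tabular}{|l|rrrrrrrr|}
\hline
$s$&0&1&2&3&4&5&6&7\\
\hline
$\epsilon$&1&1&$-1$&$-1$&$-1$&$-1$&1&1\\
$\epsilon'$&1&$-1$&1&1&1&$-1$&1&1\\
$\epsilon''$&1&1&$-1$&1&1&1&$-1$&1\\
\hline
\end{tabular}$$
For even $s$, an operator is called \emph{odd} if it anticommutes with the chirality operator. For odd $s$ the chirality operator is taken to be $1$ and the word imposes no condition.

\subsection{Fuzzy spaces}

Let $V$ be an irreducible Clifford module of type $(p,q)$ with $q-p\equiv s$. It has dimension $2^{\lfloor (p+q)/2\rfloor}$, a chirality operator $\gamma$, and an antiunitary operator $C$ with $C^2=\epsilon$ and $C\gamma=\epsilon''\gamma C$. If $s$ is even and $p+q>0$, then $\tr\gamma=0$.

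\begin{definition}[\cite{Barrett}]
A fuzzy space of type $(p,q)$ consists of the algebra $M(N,\C)$, acting by left multiplication in $\cH=V\otimes M(N,\C)$ with the trace inner product, the operators $\Gamma=\gamma\otimes1$ and $J(v\otimes m)=Cv\otimes m^*$, and a Dirac operator
\begin{equation}\label{eq:fuzzy}
D=\theta+\epsilon'J\theta J^{-1}.
\end{equation}
Here $\theta\in\End(V)\otimes M(N,\C)$ is Hermitian and odd, and acts by left multiplication.
\end{definition}

By \cite[Lemma 3]{Barrett}, the operators \eqref{eq:fuzzy} are exactly those satisfying the axioms of a real spectral triple for these data. The metric is encoded in the seminorm
\begin{equation}
L(a)=\|[D,a]\|=\|[\theta,a]\|,\qquad a=a^*\in M(N,\C).
\end{equation}
The gamma matrices do not appear in the definition, so $V$ can be presented in any convenient way.

\begin{lemma}\label{lem:unique}
A finite-dimensional Hilbert space with operators $C,\gamma$ as above, and with $\tr\gamma=0$ if $s$ is even, is determined up to unitary equivalence by $s$ and its dimension.
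\end{lemma}
\begin{proof}
If $\epsilon''=1$, then $C$ makes each eigenspace of $\gamma$ a real or quaternionic Hilbert space, and these are classified by dimension. If $\epsilon''=-1$, an orthonormal basis of one eigenspace and its image under $C$ put both operators in a standard form.
\end{proof}

\subsection{Commutative geometries}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge1$, and $\Lip f$ is the Lipschitz constant of a real function $f$ on $M$.

\begin{definition}
A commutative geometry of KO-dimension $s$ is a Hermitian vector bundle $E\to M$ with a formally self-adjoint first-order operator $D_E$, an antiunitary bundle map $J_E$ and a chirality bundle map $\Gamma_E=\Gamma_E^*=\Gamma_E^{-1}$. It is required that $D_E$ is odd, that $[D_E,f]^2=-|\dd f|^2$ for smooth real $f$, and that
\begin{equation}
J_E^2=\epsilon,\qquad J_ED_E=\epsilon'D_EJ_E,\qquad J_E\Gamma_E=\epsilon''\Gamma_EJ_E.
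\end{equation}
A \emph{mass term} is an odd bundle map $\tau=\tau^*=\tau^{-1}$ that anticommutes with every $[D_E,f]$ and obeys $J_E\tau=\epsilon'\tau J_E$.
\end{definition}

All bundle maps are smooth. The operator $D_E$ is self-adjoint in $\cH_E=L^2(M,E)$ with compact resolvent, and $\|[D_E,f]\|=\Lip f$. The graph norm
\begin{equation}
\|\chi\|_1=\|\chi\|+\|D_E\chi\|
\end{equation}
is equivalent to the Sobolev $H^1$ norm, and its unit ball is compact in $\cH_E$. The same notation is used for the graph norm of a fuzzy space.

The spinor bundle $S$ of a spin manifold gives a commutative geometry $(S,D_S,J_S,\Gamma_S)$ with $s\equiv d$ \cite{Connes}. So does its twist by a real vector bundle with an orthogonal connection.

\begin{example}[Two spinor fields]\label{ex:double}
The \emph{double} of a commutative geometry is $E\oplus E$ with the operators $D_E\oplus-D_E$, $J_E\oplus J_E$ and, for even $s$, $\Gamma_E\oplus-\Gamma_E$. It has the mass term
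\begin{equation}
\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad(\epsilon'=1),\qquad
\tau=\begin{pmatrix}0&-i\\i&0\end{pmatrix}\quad(\epsilon'=-1),
\end{equation}
which anticommutes with the Dirac operator itself. The double of the spinor bundle of $S^2$ is the commutative analogue of the fuzzy sphere in \cite{Barrett}.
\end{example}

\begin{example}[One spinor field]\label{ex:single}
Let $d$ be even. Give $(S,D_S)$ the chirality operator $1$, and the real structure $J_S$ if $d\equiv0,4$ or $J_S\Gamma_S$ if $d\equiv2,6$. The table of signs shows that this is a commutative geometry of KO-dimension $d-1$, with mass term $\tau=\Gamma_S$.
\end{example}

\subsection{Approximations}

Operators in different Hilbert spaces are compared using an identification map, as in \cite{Post}.

\begin{definition}\label{def:approx}
A fuzzy space is an $\eta$-approximation of a commutative geometry with the same KO-dimension if there are a homomorphism
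\begin{equation}
Tf=\diag\bigl(f(x_1),\ldots,f(x_N)\bigr),
\end{equation}
given by an $\eta$-dense list of points of $M$ (repetitions allowed), and a linear contraction $U\colon\cH_E\to\cH$, with the following properties.
\begin{itemize}
\item[(A1)] $\|(D-i)^{-1}-U(D_E-i)^{-1}U^*\|\le\eta$.
\item[(A2)] $\Gamma U=U\Gamma_E$, and for $\chi$ in the domain of $D_E$ and real Lipschitz $f$,
\begin{gather*}
\|U^*U\chi-\chi\|\le\eta\|\chi\|_1,\qquad \|JU\chi-UJ_E\chi\|\le\eta\|\chi\|_1,\\
\|(Tf)U-Uf\|\le\eta\Lip f.
\end{gather*}
\item[(A3)] $L(Tf)\le(1+\eta)\Lip f$ for real Lipschitz $f$. For each Hermitian matrix $a$ there is a real $f$ with $\Lip f\le(1+\eta)L(a)$ and $\|a-Tf\|\le\eta L(a)$.
\end{itemize}
\end{definition}

The condition on $J$ means that the right action of $Tf$, as well as the left action, approximates multiplication by $f$.

\begin{theorem}\label{thm:main}
Let $E$ be a commutative geometry of KO-dimension $s$ that has a mass term. Suppose $q-p\equiv s$ and $2^{\lfloor(p+q)/2\rfloor}\ge64(2\rank E+d)$. Then for every $\eta>0$ there is a fuzzy space of type $(p,q)$ that is an $\eta$-approximation of $E$.
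\end{theorem}

The proof occupies \S\ref{sec:product} and \S\ref{sec:finite}. Since $S$ has rank $2^{\lfloor d/2\rfloor}$ and $d\le2^{\lfloor d/2\rfloor+1}$, the two examples give the following.

\begin{corollary}\label{cor:spin}
Let $M$ be a spin manifold. The double of $S$ has $\eta$-approximations of type $(9,d+9)$ for every $\eta>0$. If $d$ is even, the geometry of example \ref{ex:single} has $\eta$-approximations of type $(9,d+8)$ for every $\eta>0$.
\end{corollary}

Symmetry cannot be demanded in this generality. If a map $T$ from functions on the circle to matrices were equivariant for rotations, then $T(e^{ix})$ would shift the weights of a finite-dimensional representation. It would be nilpotent, and so far from unitary.

\section{Spinor fields on $M\times M$}\label{sec:product}

In this section $E$, $\tau$ and $(p,q)$ are as in theorem \ref{thm:main}.

\subsection{Trivial spinor data}

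\begin{lemma}\label{lem:embed}
There is a Hilbert space $W$ of dimension $\frac18\dim V$, with operators $C,\gamma,\tau$ obeying the same relations among themselves as $J_E,\Gamma_E,\tau$, and an isometric bundle embedding $E\to M\times W$ that intertwines them.
\end{lemma}
\begin{proof}
The maps $i,J_E,\Gamma_E,\tau$ have squares $\pm1$ and commute or anticommute in pairs. Let $\mathcal F$ be the real algebra defined by these generators and relations, omitting $\Gamma_E$ for odd $s$. Its $n_0$ ordered monomials, $n_0=16$ or $8$, are declared to be an orthonormal basis, and left multiplication by a generator permutes them up to sign.

Put $r_0=\dim V/4n_0$. Since $r_0\ge2\rank E+d$, there is an isometric embedding of real bundles $j\colon E\to M\times\R^{r_0}$. Take $W=\mathcal F\otimes\R^{r_0}$, with the complex structure and the three operators given by left multiplication. The map $e\mapsto n_0^{-1/2}\sum_w w\otimes j(w^{-1}e)$, summed over the monomials $w$, is isometric and intertwines the generators.
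\end{proof}

From now on $E$ is a subbundle of $M\times W$. The projection $\Pi(x)$ onto its fibre commutes with $C,\gamma,\tau$. Define
\begin{equation}
A=\tfrac12(D_E-\tau D_E\tau).
\end{equation}
This has the same symbol as $D_E$, is odd, anticommutes with $\tau$, and obeys $CA=\epsilon'AC$. Extend $A$ and $D_E$ by zero on $E^\perp$, so that they are self-adjoint differential operators in $L^2(M,W)$.

For a real vector field $Y$, the operator $\widehat Y=Y+\frac12\dv Y$ is skew-symmetric. Expanding the symbol of $A$ in a real basis $\omega^j$ of the anti-Hermitian matrices on $W$ gives
\begin{equation}\label{eq:Aexpand}
A=\sum_j\omega^j\widehat Y_j+a(x)
\end{equation}
with $a$ a smooth Hermitian matrix function. The sum is independent of the basis and is determined by the symbol, so it has the same commutation relations with $C$ and $\gamma$ as $A$. Therefore
\begin{equation}\label{eq:b}
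b=D_E-A-a
\end{equation}
is a smooth, Hermitian, odd matrix function with $Cb=\epsilon'bC$.

The continuum version of $W\otimes M(n,\C)$ is $L^2(M\times M,W)$, with the real structure $(J\phi)(x,y)=C\phi(y,x)$. For an operator $X$ in $L^2(M,W)$, write $X_x$ and $X_y$ for its action in the first and second variables. If $CX=\epsilon'XC$ then
\begin{equation}\label{eq:xy}
X_x+\epsilon'JX_xJ^{-1}=X_x+X_y.
\end{equation}

\subsection{A profile around the diagonal}

Let $\ell>0$ be small. In the rest of this section, $\lesssim$ denotes an inequality up to a constant that is independent of $\ell$, of the parameter $t$ introduced below, and of the functions and vectors involved. Let $B_x$ be the open ball of radius $\ell$ about $x$.

Fix a smooth function $\beta\colon[0,\infty)\to[0,1]$ that is $1$ near $0$ and vanishes on $[1,\infty)$. Define
\begin{equation}
h(x,y)=\beta\Bigl(\frac{\dist(x,y)^2}{\ell^2}\Bigr),\quad
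\nu(x)^2=\int h(x,y)^2\,\dd y,\quad
\Omega(x,y)=\frac{h(x,y)}{\nu(x)}.
\end{equation}
These functions are smooth, and $\nu$ is comparable to $\ell^{d/2}$. There are two isometries from $L^2(M,W)$ to $L^2(M\times M,W)$,
\begin{equation}
(U_1\chi)(x,y)=\Omega(x,y)\chi(x),\qquad (U_2\chi)(x,y)=\Omega(y,x)\chi(y).
\end{equation}
Put $P_1=U_1U_1^*$ and $P_2=U_2U_2^*$, and let $U$ be the restriction of $U_1$ to $\cH_E$.

The flow of a fixed vector field $Y$ for time $u$ changes distances by a factor of at most $e^{c|u|}$. Hence $|(Y_x+Y_y)\dist^2|\lesssim\dist^2$ near the diagonal, and so $|(Y_x+Y_y)h|\lesssim1$. Integration by parts gives
\begin{equation}
|Y(\nu^2)|=\Bigl|\int\bigl((Y_x+Y_y)h^2+h^2\dv Y(y)\bigr)\,\dd y\Bigr|\lesssim\ell^d.
\end{equation}
It follows that
\begin{equation}\label{eq:tangent}
|\dd\log\nu|\lesssim1,\qquad |(Y_x+Y_y)\Omega|\lesssim\ell^{-d/2}.
\end{equation}

For $\chi$ in the domain of $D_E$, write $\psi=\chi/\nu$, so that $(U\chi)(x,y)=h(x,y)\psi(x)$. Then
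\begin{equation}\label{eq:difference}
\iint_{\dist(x,y)<\ell}|\psi(x)-\psi(y)|^2\,\dd x\,\dd y\lesssim\ell^{d+2}\|\dd\psi\|^2\lesssim\ell^2\|\chi\|_1^2.
\end{equation}
The first inequality comes from integrating $\dd\psi$ along geodesics and using the invariance of the Liouville measure. The second comes from \eqref{eq:tangent}. In particular,
\begin{equation}\label{eq:J}
\|JU\chi-UJ_E\chi\|\lesssim\ell\|\chi\|_1.
\end{equation}

\subsection{The mass operator}

Choose a continuous symmetric function $k\colon M\times M\to[0,1]$ that is $1$ for $\dist\le2\ell$ and $0$ for $\dist\ge3\ell$. Let $K$ be the integral operator on $M$ with kernel $\ell^{-d}k$. The Schur test gives
\begin{equation}\label{eq:K}
\|K\|\lesssim1,\qquad \|[K,f]\|\lesssim\ell\Lip f.
\end{equation}
Put $w=h+\ell^2$ and $\mu(x)=\ell^{-d}\int_{B_x}w(x,y)\,\dd y$. The function $\mu$ is continuous and comparable to $1$. Define
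\begin{equation}
q_1=\frac{\mu(x)}{w(x,y)}-K_y,\qquad q_2=\frac{\mu(y)}{w(x,y)}-K_x.
\end{equation}

\begin{lemma}\label{lem:q}
There are constants $c,c'>0$, independent of $\ell$, such that for $j=1,2$
\begin{equation}
q_j\ge c(1-P_j)-c'\ell^2,\qquad \langle U\chi,q_jU\chi\rangle\lesssim\ell^2\|\chi\|_1^2.
\end{equation}
\end{lemma}
\begin{proof}
The operator $q_1$ acts on functions of $y$ for each fixed $x$. Fix $x$ and write $B=B_x$. If $\phi$ vanishes outside $B$ then, since $k=1$ on $B\times B$,
\begin{equation}\label{eq:variance}
\langle\phi,q_1\phi\rangle=\mu\int_B\frac{|\phi|^2}{w}-\ell^{-d}\Bigl|\int_B\phi\Bigr|^2
=\mu\min_{v\in W}\int_B\frac{|\phi-wv|^2}{w}.
\end{equation}
The minimum is attained at $v=\int_B\phi\big/\int_Bw$.

A general $\phi$ is a sum $\phi'+\phi''$ of its parts inside and outside $B$. Outside $B$ one has $w=\ell^2$. Therefore
\begin{align*}
\langle\phi,q_1\phi\rangle&\ge\langle\phi',q_1\phi'\rangle+\Bigl(\frac\mu{\ell^2}-\|K\|\Bigr)\|\phi''\|^2-2\|K\|\|\phi'\|\|\phi''\|\\
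&\ge\langle\phi',q_1\phi'\rangle+\Bigl(\frac\mu{2\ell^2}-\|K\|\Bigr)\|\phi''\|^2-\frac{2\ell^2\|K\|^2}\mu\|\phi'\|^2.
\end{align*}
For small $\ell$ the coefficient of $\|\phi''\|^2$ exceeds $1$, and $w\le2$. By \eqref{eq:variance}, the first two terms are at least a constant times $\|\phi-1_Bwv\|^2$, with $v$ the minimiser for $\phi'$. Also $\|1_Bwv-hv\|=\ell^2\|1_Bv\|\lesssim\ell^2\|\phi\|$. Since $P_1$ projects onto the functions $hv$ for each $x$, the lower bound for $q_1$ follows. The one for $q_2$ is obtained by exchanging $x$ and $y$.

For the upper bounds, apply \eqref{eq:variance} to $h(x,y)\psi(x)$. In the case of $q_1$, the choice $v=\psi(x)$ makes the integrand at most $\ell^2|\psi(x)|^2$. In the case of $q_2$ the variable $y$ is fixed, and the choice $v=\psi(y)$ makes the integrand at most $2|\psi(x)-\psi(y)|^2+2\ell^2|\psi(y)|^2$. Now integrate over $\dist(x,y)<\ell$ and use \eqref{eq:difference}.
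\end{proof}

The mass operator is
\begin{equation}
Q=\ell^{-1/2}\bigl(q_1+q_2+2c'\ell^2+(1-\Pi(x))+(1-\Pi(y))\bigr).
\end{equation}
It is bounded, non-negative and commutes with $\tau$. Write $\|\phi\|_Q^2=\|\phi\|^2+\langle\phi,Q\phi\rangle$. Then
\begin{gather}
\|(1-UU^*)\phi\|+\|(1-P_2)\phi\|\lesssim\ell^{1/4}\|\phi\|_Q,\label{eq:gap}\\
\langle U\chi,QU\chi\rangle\lesssim\ell^{3/2}\|\chi\|_1^2.\label{eq:light}
\end{gather}
Both follow from lemma \ref{lem:q}. For the first one uses $1-UU^*=1-P_1+P_1(1-\Pi(x))$. For the second one uses $(1-\Pi(y))\chi(x)=(\Pi(x)-\Pi(y))\chi(x)$, which is $O(\ell)|\chi(x)|$ on the support of $h$.

\subsection{The Dirac operator}

For $t>0$ let $A_t=A(1+t^2A^2)^{-1}$. This is compact, since $A$ has compact resolvent on $E$ and vanishes on $E^\perp$. It is an odd real function of $A$, so it has the same commutation relations with $C,\gamma,\tau$ as $A$. Writing $2itA_t=(1-itA)^{-1}-(1+itA)^{-1}$ gives
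\begin{equation}\label{eq:At}
[A_t,f]=\frac12\sum_\pm(1\pm itA)^{-1}[A,f](1\pm itA)^{-1},\qquad\|[A_t,f]\|\le\Lip f.
\end{equation}
The kinetic operator is
\begin{equation}
G=(A_t)_x+(A_t)_y+\tfrac12\bigl(b(x)+b(y)\bigr).
\end{equation}

\begin{lemma}\label{lem:kinetic}
If $t$ is small enough, depending on $\ell$, then
\begin{equation}\label{eq:kinetic}
|\langle GU\chi-UD_E\chi,\phi\rangle|\lesssim\ell^{1/4}\|\chi\|_1\|\phi\|_Q.
\end{equation}
\end{lemma}
\begin{proof}
First let $G_0$ be defined in the same way as $G$, with $A$ in place of $A_t$. By \eqref{eq:Aexpand},
\begin{multline*}
(G_0U\chi)(x,y)=\Omega\,(A\chi)(x)+\sum_j\bigl((Y_j)_x\Omega+(\widehat Y_j)_y\Omega\bigr)\,\omega^j\chi(x)\\
+\Omega\,\bigl(a(y)+\tfrac12b(x)+\tfrac12b(y)\bigr)\chi(x).
\end{multline*}
Hence $\|G_0U\chi\|\lesssim\|\chi\|_1$, by \eqref{eq:tangent}. The middle term is annihilated by $U^*$. Indeed $\int\Omega\,Y_x\Omega\,\dd y=0$ because $\int\Omega^2\,\dd y=1$, and $\int\Omega\,\widehat Y_y\Omega\,\dd y=0$ by skew-symmetry. In the last term, replacing $y$ by $x$ in $a$ and $b$ makes an error $O(\ell)$. So \eqref{eq:b} gives $\|U^*G_0U\chi-D_E\chi\|\lesssim\ell\|\chi\|$. The identity
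\begin{equation*}
\langle G_0U\chi-UD_E\chi,\phi\rangle=\langle U^*G_0U\chi-D_E\chi,U^*\phi\rangle+\langle G_0U\chi,(1-UU^*)\phi\rangle
\end{equation*}
and \eqref{eq:gap} then prove \eqref{eq:kinetic} for $G_0$.

Now $G_0-G=Z_x+Z_y$, where $Z=r_tA$ and $r_t=1-(1+t^2A^2)^{-1}$. The $r_t$ are contractions tending strongly to $0$ as $t\to0$, and hence uniformly on compact sets. Keep $\ell$ fixed. The functions $A(\Omega(x,\cdot)v)$, for $x\in M$ and $|v|=1$, form a compact subset of $L^2(M,W)$. Therefore $\|Z_yU_1\|\to0$, and by symmetry $\|Z_xU_2\|\to0$. This disposes of the term $Z_y$.

For the other term, write
\begin{equation}\label{eq:Zx}
\langle Z_xU\chi,\phi\rangle=\langle U\chi,Z_xU_2U_2^*\phi\rangle+\langle Z_xU\chi,(1-P_2)\phi\rangle.
\end{equation}
The first summand tends to zero uniformly for $\|\chi\|,\|\phi\|\le1$. In the second,
\begin{equation*}
A_xU\chi=U_1A\chi+\sum_j\bigl((Y_j)_x\Omega\bigr)\omega^j\chi(x).
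\end{equation*}
For $\|\chi\|_1\le1$ the sum over $j$ lies in a compact set, on which $(r_t)_x\to0$ uniformly. Thus $\|Z_xU\chi\|\lesssim\|\chi\|_1$ for small $t$, and \eqref{eq:gap} bounds the second summand of \eqref{eq:Zx} as required.
\end{proof}

Fix such a $t$, and define the bounded self-adjoint operator $\widetilde D=G+\tau Q$. It can be written
\begin{equation}\label{eq:Dtilde}
\widetilde D=\widetilde\theta_x+\widetilde\theta_y+\tau\,\Phi(x,y),
\end{equation}
where
\begin{equation}
\widetilde\theta=A_t+\tfrac12b+\ell^{-1/2}\tau(1-\Pi-K),\qquad
\Phi=\ell^{-1/2}\Bigl(\frac{\mu(x)+\mu(y)}{w(x,y)}+2c'\ell^2\Bigr).
\end{equation}
The function $\Phi$ is real, symmetric and continuous. The operator $\widetilde\theta$ is self-adjoint and odd, with $C\widetilde\theta=\epsilon'\widetilde\theta C$. It is the sum of a compact operator and a continuous matrix function. By \eqref{eq:K} and \eqref{eq:At},
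\begin{equation}\label{eq:sharp}
\|[\widetilde\theta,f]\|\le\bigl(1+O(\ell^{1/2})\bigr)\Lip f.
\end{equation}

\begin{lemma}\label{lem:resolvent}
$\|(\widetilde D-i)^{-1}-U(D_E-i)^{-1}U^*\|\lesssim\ell^{1/4}$.
\end{lemma}
\begin{proof}
Let $\|\xi\|\le1$ and $\phi=(\widetilde D-i)^{-1}\xi$, so that $\|\phi\|\le1$ and $\|\widetilde D\phi\|\le1$. Since $A_t$ anticommutes with $\tau$, one has $\|\tau G+G\tau\|\le2\|b\|$. Hence
\begin{equation}
\langle\phi,Q\phi\rangle=\Re\langle\tau\phi,\widetilde D\phi\rangle-\tfrac12\langle\phi,(\tau G+G\tau)\phi\rangle\le1+\|b\|.
\end{equation}
So $\|\phi\|_Q\lesssim1$, and $\|\phi-UU^*\phi\|\lesssim\ell^{1/4}$ by \eqref{eq:gap}.

For $\zeta\in\cH_E$ with $\|\zeta\|\le1$, put $\chi=(D_E+i)^{-1}\zeta$, so that $\|\chi\|_1\le2$. Then
\begin{align*}
\langle\zeta,U^*\phi-(D_E-i)^{-1}U^*\xi\rangle&=\langle U(D_E+i)\chi,\phi\rangle-\langle(\widetilde D+i)U\chi,\phi\rangle\\
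&=\langle UD_E\chi-GU\chi,\phi\rangle-\langle QU\chi,\tau\phi\rangle.
\end{align*}
The first term is $O(\ell^{1/4})$ by lemma \ref{lem:kinetic}. The second is $O(\ell^{3/4})$ by \eqref{eq:light} and the Cauchy--Schwarz inequality for $Q$. Hence $\|U^*\phi-(D_E-i)^{-1}U^*\xi\|\lesssim\ell^{1/4}$, and the lemma follows on applying $U$.
\end{proof}

\section{Finite geometries}\label{sec:finite}

\subsection{Discretisation}

The space $W\otimes M(n,\C)$ is given the operators $J=C\otimes*$ and $\Gamma=\gamma\otimes1$.

\begin{lemma}\label{lem:discrete}
For every $\eta>0$ there are distinct points $x_1,\ldots,x_n$, $n\geq2$, that are $\eta$-dense in $M$, an odd Hermitian $\theta_0\in\End(W)\otimes M(n,\C)$ and a real symmetric matrix $(\Phi_{jl})$ with the following properties. Let $T_0f=\diag(f(x_j))$, and define an operator in $W\otimes M(n,\C)$ by
\begin{equation}\label{eq:D0}
D_0=\theta_0+\epsilon'J\theta_0J^{-1}+\tau\otimes\Phi,
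\end{equation}
where $\Phi$ multiplies the matrix entry $(j,l)$ by $\Phi_{jl}$. Then (A1) and (A2) hold for $D_0$, $T_0$ and some contraction $U_0$, and
\begin{equation}\label{eq:theta0}
\|[\theta_0,T_0f]\|\le(1+\eta)\Lip f.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\ell$ so that the errors in \eqref{eq:J}, \eqref{eq:sharp} and lemma \ref{lem:resolvent} are at most $\eta/2$. Partition $M$ into $n$ Borel cells of positive measure and diameter at most $\delta$, and pick a point $x_j$ in each. Let $P$ be the projection in $L^2(M,W)$ onto the functions that are constant on each cell, and let $\widehat P=P_xP_y$. Using the normalised characteristic functions of the cells as a basis identifies the range of $\widehat P$ with $W\otimes M(n,\C)$, compatibly with $J$ and $\Gamma$.

Put $\theta_0=P\widetilde\theta P$ and $U_0=\widehat PU$, and let $\Phi_{jl}$ be the average of $\Phi$ over the product of two cells. By \eqref{eq:xy} and \eqref{eq:Dtilde}, $D_0$ is the compression of $\widetilde D$ to the range of $\widehat P$.

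As $\delta\to0$, the projection $P$ tends strongly to $1$, so its commutator with a compact operator tends to zero in norm. The same holds for its commutator with a continuous function, by uniform continuity. Thus $\|[P,\widetilde\theta]\|\to0$, and likewise $\|[\widehat P,\Phi]\|\to0$, so that $\|[\widehat P,\widetilde D]\|\to0$. The identity
\begin{equation*}
(D_0-i)\widehat P(\widetilde D-i)^{-1}\widehat P=\widehat P+\widehat P[\widetilde D,\widehat P](\widetilde D-i)^{-1}\widehat P
\end{equation*}
shows that the resolvent of $D_0$ differs from the compressed resolvent of $\widetilde D$ by at most $\|[\widehat P,\widetilde D]\|$. This proves (A1) for small $\delta$.

The projection $\widehat P$ commutes with $J$ and $\Gamma$, and $(1-\widehat P)U\chi\to0$ uniformly on the compact set $\|\chi\|_1\le1$. This gives the conditions in (A2) that do not involve $f$. Finally, let $f_\delta$ be the step function with values $f(x_j)$, so that $|f_\delta-f|\le\delta\Lip f$. Then
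\begin{equation*}
(T_0f)U_0-U_0f=\widehat P(f_\delta-f)_xU,\qquad[\theta_0,T_0f]=P[\widetilde\theta,f_\delta]P.
\end{equation*}
The first has norm at most $\delta\Lip f$, and the second at most $(1+\eta/2+2\delta\|\widetilde\theta\|)\Lip f$.
\end{proof}

\subsection{The first-order condition}

The last term of \eqref{eq:D0} is not of the form \eqref{eq:fuzzy}. It will be reproduced by heavy fields. The number of these must not grow with $n$, since the Clifford type is fixed, and this is achieved by enlarging the matrices instead.

Take the data of lemma \ref{lem:discrete}, with $\eta/2$ in place of $\eta$. Put $r=n^2$ and $N=nr$, and write $M(N,\C)=M(n,\C)\otimes M(r,\C)$. For even $s$, the operator $\tau$ exchanges the eigenspaces of $\gamma$ in $W$. So lemma \ref{lem:unique} identifies $V$ with $W\otimes\C^8$, where the real structure on $\C^8$ is complex conjugation and the chirality is $1$. The basis of $\C^8$ is $e_0,\ldots,e_7$. Define
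\begin{equation}
Tf=T_0f\otimes1_r,\qquad I(v\otimes m)=r^{-1/2}\,v\otimes e_0\otimes m\otimes1_r.
\end{equation}
The map $I\colon W\otimes M(n,\C)\to\cH$ is an isometry that intertwines $J$, $\Gamma$ and the actions of functions.

The following matrices are needed.
\begin{itemize}
\item By the spectral theorem there are vectors $f_1,\ldots,f_r\in\C^n$, each real or purely imaginary and possibly zero, with $\Phi_{jl}=\frac2r\sum_kf_k(j)f_k(l)$. Let $F\in M(N,\C)$ be diagonal with entry $f_k(j)$ in position $(j,k)$. Let $u=\diag(u_j)\otimes1_r$, with $u_j=\frac1r\sum_k|f_k(j)|^2$.
\item Let $Z_0=\diag(1,\ldots,n)\otimes1_r$ and $Z_1=1_n\otimes\diag(1,\ldots,r)$. Let $Z_2$ be the tensor product of $1_n$ with the $r\times r$ matrix whose entries are all $1$. The commutant of $Z_1,Z_2$ is $M(n,\C)\otimes1_r$, and the commutant of $Z_0,Z_1,Z_2$ is the range of $T$.
\item Label the basis of $\C^r$ by pairs $(j,l)$. Using matrix units, put
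\begin{equation}
\Sigma=\sum_{j\ne l}\frac{e_{jl}+e_{lj}}{\dist(x_j,x_l)}\otimes e_{(j,l),(j,l)}.
\end{equation}
Then $\|[\Sigma,Tf]\|$ is the Lipschitz constant of $f$ on $\{x_1,\ldots,x_n\}$.
\end{itemize}

Let $\Lambda,R\ge1$ and put $X_1=F$, $X_2=i\Lambda Z_1$, $X_3=i\Lambda Z_2$. Define $\theta$ as an $8\times8$ block matrix with the following non-zero blocks, where $\alpha=1,2,3$:
\begin{equation}\label{eq:blocks}
\begin{gathered}
\theta^{00}=\theta_0\otimes1_r-\tau\otimes u,\\
\theta^{\alpha0}=(\theta^{0\alpha})^*=\sqrt R\,\tau\otimes X_\alpha,\qquad\theta^{\alpha\alpha}=-\tfrac12R\,\tau,\\
\theta^{44}=R\,\tau\otimes Z_0,\qquad\theta^{55}=\tau\otimes(\Sigma+R),\qquad\theta^{66}=\theta^{77}=R\,\tau.
\end{gathered}
\end{equation}
This is Hermitian and odd, so \eqref{eq:fuzzy} defines a fuzzy space of type $(p,q)$ with Dirac operator $D$.

\begin{lemma}\label{lem:seesaw}
$\displaystyle\lim_{\Lambda\to\infty}\lim_{R\to\infty}(D-i)^{-1}=I(D_0-i)^{-1}I^*$.
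\end{lemma}
\begin{proof}
For $X\in M(N,\C)$, define $B(X)m=Xm+mX^*$, so that $B(X)^*=B(X^*)$. Since $C\tau=\epsilon'\tau C$, a term $\tau\otimes X$ in a block of $\theta$ gives the term $\tau\otimes B(X)$ in the same block of $D$.

The blocks numbered $4$ to $7$ are decoupled from the others and their eigenvalues have modulus at least $2R-2\|\Sigma\|$. So their resolvents tend to zero. Write $B_\alpha=B(X_\alpha)$. The Schur complement of the blocks $1,2,3$ in $D-i$ is
\begin{equation}
D^{00}-i+R(R\tau+i)^{-1}\otimes\sum_\alpha B_\alpha^*B_\alpha.
\end{equation}
As $R\to\infty$ this tends to $D_\Lambda-i$, where $D_\Lambda=D^{00}+\tau\otimes\sum_\alpha B_\alpha^*B_\alpha$ is Hermitian. By the block inversion formula, the $00$ block of $(D-i)^{-1}$ tends to $(D_\Lambda-i)^{-1}$ and all the other blocks tend to zero.

Now $D_\Lambda=D'+\Lambda^2D''$, where $D'=D^{00}+\tau\otimes B_1^*B_1$ and
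\begin{equation*}
D''=\tau\otimes\bigl(B(iZ_1)^*B(iZ_1)+B(iZ_2)^*B(iZ_2)\bigr).
\end{equation*}
Since $B(iZ_j)m=i[Z_j,m]$, the kernel of the Hermitian matrix $D''$ is the range of $I$. Applying block inversion to this kernel and its orthogonal complement shows that $(D_\Lambda-i)^{-1}\to I(I^*D'I-i)^{-1}I^*$ as $\Lambda\to\infty$.

It remains to compute $I^*D'I$. The compression of $B_1^*B_1$ multiplies the entry $(j,l)$ by
\begin{equation}
\frac1r\sum_k\bigl|f_k(j)+\overline{f_k(l)}\bigr|^2=u_j+u_l+\Phi_{jl}.
\end{equation}
The term $-\tau\otimes u$ in $\theta^{00}$ cancels $u_j+u_l$. Therefore $I^*D'I=D_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Use the identification map $IU_0$. Then (A2) holds, and by lemma \ref{lem:seesaw} one can fix $\Lambda$ so that (A1) holds for all large $R$.

The matrix $Tf$ commutes with $F,u,Z_0,Z_1,Z_2$. Hence
\begin{equation}
L(Tf)=\max\bigl(\|[\theta_0,T_0f]\|,\|[\Sigma,Tf]\|\bigr)\le(1+\eta)\Lip f,
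\end{equation}
by \eqref{eq:theta0}. For any Hermitian $a$, the norm of $[\theta,a]$ is at least the norm of each of its blocks. So
\begin{equation}
\|[Z_j,a]\|\le R^{-1/2}L(a)\quad(j=0,1,2),\qquad\|[\Sigma,a]\|\le L(a).
\end{equation}
Let $a'$ be the orthogonal projection of $a$ onto the range of $T$, which is the commutant of the $Z_j$. It is Hermitian. By the equivalence of norms in finite dimensions, $\|a-a'\|\le c_nR^{-1/2}L(a)$ with $c_n$ depending only on $n$. Therefore
\begin{equation}
\|[\Sigma,a']\|\le\bigl(1+2c_nR^{-1/2}\|\Sigma\|\bigr)L(a).
\end{equation}
The matrix $a'$ is a real function on the points $x_j$, with Lipschitz constant $\|[\Sigma,a']\|$. McShane's theorem extends it to a function $f$ on $M$ with the same constant, and $Tf=a'$. So (A3) holds for large $R$.
\end{proof}

\section{Convergence}\label{sec:convergence}

\subsection{Eigenvalues}

The following notion is much weaker than definition \ref{def:approx}. It ignores the real structure, lets the type vary, and requires only approximate multiplicativity, as is appropriate for Berezin--Toeplitz maps.

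\begin{definition}\label{def:limit}
A commutative geometry is a \emph{limit} of a sequence of fuzzy spaces $(\cH_k,D_k)$ of the same KO-dimension if there are unital, $*$-preserving linear maps $T_k\colon C^\infty(M)\to M(N_k,\C)$ and contractions $U_k\colon\cH_E\to\cH_k$ such that, for all smooth $f,g$:
\begin{itemize}
\item[(L1)] $T_kf$ and $[D_k,T_kf]$ are bounded in $k$, and $\|T_k(fg)-(T_kf)(T_kg)\|\to0$.
\item[(L2)] $U_k^*U_k-1$, $(T_kf)U_k-U_kf$ and $\Gamma_kU_k-U_k\Gamma_E$ tend strongly to zero.
\item[(L3)] $\|(D_k-i)^{-1}-U_k(D_E-i)^{-1}U_k^*\|\to0$.
\end{itemize}
\end{definition}

A sequence of $\eta_k$-approximations with $\eta_k\to0$ has these properties.

\begin{lemma}\label{lem:eigen}
Suppose (L3) holds and $U_k^*U_k\to1$ strongly. Let $B_k$ and $B$ be uniformly bounded self-adjoint operators, possibly zero, with $B_kU_k-U_kB\to0$ strongly. Consider a bounded interval whose endpoints are not eigenvalues of $D_E+B$. Then for large $k$ the operator $D_k+B_k$ has no eigenvalues in a fixed neighbourhood of the endpoints, and it has the same number of eigenvalues in the interval as $D_E+B$, counted with multiplicity.
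\end{lemma}
\begin{proof}
Let $\cR,\cR',\cR_k,\cR_k'$ be the resolvents at $i$ of $D_E$, $D_E+B$, $D_k$, $D_k+B_k$. Then $\cR'(1+B\cR)=\cR$ and $\cR_k'(1+B_k\cR_k)=\cR_k$. Since $\cR$ is compact, $U_k^*B_kU_k\cR\to B\cR$ in norm. With (L3) this gives
\begin{equation*}
\|(U_k\cR'U_k^*-\cR_k')(1+B_k\cR_k)\|\to0.
\end{equation*}
The inverse of the last factor is $1-B_k\cR_k'$, which is bounded in $k$. So (L3) holds for the perturbed operators, and it suffices to treat $B_k=B=0$.

The functions $g\in C_0(\R)$ with $\|g(D_k)-U_kg(D_E)U_k^*\|\to0$ form a closed $*$-subalgebra, because each $g(D_E)$ is compact. It contains $(x-i)^{-1}$ and so is all of $C_0(\R)$. Taking $g$ supported near the endpoints proves the first statement. Next take $g$ equal to the characteristic function of the interval away from the endpoints. Then $g(D_k)$ and $g(D_E)$ are the spectral projections, and they have the same rank for large $k$ since $U_k$ is asymptotically isometric on the range of $g(D_E)$.
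\end{proof}

\subsection{The spectral propinquity}

The spectral propinquity \cite{LatSpec} is a distance between unitary equivalence classes of metric spectral triples. The formulation in \cite[\S1]{LatCont} is used here. It is bounded above by exhibiting a `tunnel', and for two triples $(\mathcal A_j,\cH_j,D_j)$, $j=1,2$, the following data give one.
\begin{enumerate}
\item A seminorm $\mathsf L$ on the Hermitian elements of $\mathcal A_1\oplus\mathcal A_2$ whose quotients on the summands are the seminorms $\|[D_j,\cdot]\|$. It must have dense domain and closed unit ball, obey the Leibniz inequality, and induce a metric on the states that gives the weak-$*$ topology.
\item A norm $\mathsf N$ on a dense subspace of $\cH_1\oplus\cH_2$ whose quotients are the graph norms. It must have compact unit ball and obey $\mathsf N(a\xi)\le(\|a\|+\mathsf L(a))\mathsf N(\xi)$.
\item A number $\delta'>0$ with $|\langle\xi_1,\xi_1'\rangle-\langle\xi_2,\xi_2'\rangle|\le2\delta'\,\mathsf N(\xi)\mathsf N(\xi')$. This defines the seminorm $|z_1-z_2|/\delta'$ on the scalars $\C\oplus\C$.
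\end{enumerate}
The \emph{extent} is the largest of $\delta'$ and the Hausdorff distances from the state space of the direct sum to the state spaces of the summands. The spectral propinquity is at most $\varepsilon$ if the extent is less than $\varepsilon$ and the following holds for some $\varepsilon_1<\varepsilon$. For each $\xi_1$ of graph norm at most $1$ there is a $\xi_2$ of graph norm at most $1$, and conversely, such that
\begin{equation}\label{eq:sep}
|\langle\xi_1,e^{itD_1}\xi_1'\rangle-\langle\xi_2,e^{itD_2}\xi_2'\rangle|\le\varepsilon_1
\quad\text{for }\mathsf N(\xi')\le1,\ 0\le t\le1/\varepsilon.
\end{equation}

\begin{theorem}\label{thm:propinquity}
Let $\Delta$ be the diameter of $M$ and $\eta\le1$. An $\eta$-approximation is a metric spectral triple, and its spectral propinquity to $(C(M),\cH_E,D_E)$ is at most $(30+3\Delta)\sqrt\eta$.
\end{theorem}
\begin{proof}
By (A3), $L$ vanishes only on scalars, which in finite dimensions means that the triple is metric. Put $\kappa=(1+\Delta)\eta$ and $\delta=(9+\Delta)\eta$, and define
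\begin{align*}
\mathsf L(f,a)&=\max\bigl(\Lip f,\;L(a),\;\|Tf-a\|/\kappa\bigr),\\
\mathsf N(\chi,\phi)&=\max\bigl(\|\chi\|_1,\;\|\phi\|_1,\;\|U\chi-\phi\|/\delta\bigr).
\end{align*}

\emph{The algebras.} The seminorm $\mathsf L$ is lower semicontinuous, and it is Leibniz because $T$ is a homomorphism. It vanishes only on scalars and its unit ball is compact modulo scalars, by the Arzel\`a--Ascoli theorem, so it induces the weak-$*$ topology.

Fix $x_0\in M$ and write $f^\flat=f(x_0)+(f-f(x_0))/(1+\eta)$. Then $\Lip f^\flat=\Lip f/(1+\eta)$ and $\|f-f^\flat\|\le\eta\Delta\Lip f^\flat$. So (A3) gives $\mathsf L(f,Tf^\flat)=\Lip f$. If $f$ is the function that (A3) provides for $a$, then $\mathsf L(f^\flat,a)=L(a)$. This proves the quotient property.

A state $\varphi$ of $M(N,\C)$ is within $\kappa$ of the state $\varphi\circ T$ of $C(M)$. Any state of $C(M)$ is within $\eta$ of a probability measure on the points $x_j$, and this has the form $\varphi\circ T$. By convexity, both Hausdorff distances are at most $\kappa+\eta\le\delta$.

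\emph{The Hilbert spaces.} Write $\cR=(D_E-i)^{-1}$ and $\cR'=(D-i)^{-1}$. By (A2), $\|\cR(U^*U-1)\|\le2\eta$, and so by (A1)
\begin{equation}\label{eq:intertwine}
\|\cR'U-U\cR\|\le3\eta.
\end{equation}
Given $\|\chi\|_1\le1$, put $\phi_0=\cR'U(D_E-i)\chi$. Then $\|\phi_0-U\chi\|\le3\eta$ and $D\phi_0=UD_E\chi+i(\phi_0-U\chi)$, so $\|\phi_0\|_1\le1+6\eta$. Hence $\phi=\phi_0/(1+6\eta)$ has $\mathsf N(\chi,\phi)\le1$.

Conversely, given $\|\phi\|_1\le1$, put $\chi_0=\cR U^*(D-i)\phi$. Then $\|\phi-U\chi_0\|\le\eta$ and $\|\chi_0\|_1\le2$, so $\|U^*\phi-\chi_0\|\le3\eta$. Since $D_E\chi_0=U^*D\phi+i(\chi_0-U^*\phi)$, one has $\|\chi_0\|_1\le1+6\eta$. Hence $\chi=\chi_0/(1+6\eta)$ has $\mathsf N(\chi,\phi)\le1$. This proves the quotient property for $\mathsf N$, whose unit ball is clearly compact.

The inequality in item 2 follows from the Leibniz rule for the graph norms and
\begin{equation*}
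\|Uf\chi-a\phi\|\le\bigl(\eta\Lip f+\|Tf-a\|\bigr)\|\chi\|+\|a\|\|U\chi-\phi\|,
\end{equation*}
since $\eta+\kappa\le\delta$. For two pairs in the unit ball of $\mathsf N$, one has $|\langle\chi,\chi'\rangle-\langle\phi,\phi'\rangle|\le\eta+2\delta$. So item 3 holds with $\delta'=2\delta$, and the extent is at most $2\delta$.

\emph{The unitary groups.} The derivative of $e^{i(t-u)D}\cR'U\cR e^{iuD_E}$ with respect to $u$ is $ie^{i(t-u)D}(\cR'U-U\cR)e^{iuD_E}$. So \eqref{eq:intertwine} gives
\begin{equation*}
\|\cR'(e^{itD}U-Ue^{itD_E})\cR\|\le3\eta|t|.
\end{equation*}
For two pairs in the unit ball of $\mathsf N$, it follows that
\begin{equation*}
|\langle\phi,e^{itD}U\chi'\rangle-\langle\phi,Ue^{itD_E}\chi'\rangle|\le3\eta|t|.
\end{equation*}
Replacing $U\chi'$ by $\phi'$ in the first term and $U^*\phi$ by $\chi$ in the second costs at most $2\delta+\eta$. Thus \eqref{eq:sep} holds with $\varepsilon_1=3\delta+3\eta/\varepsilon$, which is less than $\varepsilon$ for $\varepsilon=(30+3\Delta)\sqrt\eta$.
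\end{proof}

In particular, by corollary \ref{cor:spin}, the usual spectral triple of any even-dimensional closed connected spin manifold is a limit, in the spectral propinquity, of untwisted spectral triples over full matrix algebras. In odd dimensions this holds for its double.

\section{Fermion doubling}\label{sec:doubling}

\subsection{Index pairings}

Let $X$ be a self-adjoint operator with compact resolvent and $X'$ a bounded self-adjoint perturbation of it. The spectral flow $\sfl(X,X')$ is the net number of eigenvalues that cross zero upwards along a path of bounded perturbations from $X$ to $X'$ \cite{Phillips}. It is independent of the path, additive and unitarily invariant, and it vanishes if there is a path of invertible operators. For invertible matrices it is half the change in the signature.

Operators in $\cH_E$ and $\cH_k$ are extended to $\cH_E\otimes\C^r$ and $\cH_k\otimes\C^r$ without a change of notation, and $T_k$ is applied entrywise to matrices of functions. For even $s$, the \emph{index pairing} with a projection $\pi\in M(r,C^\infty(M))$ is the trace of $\Gamma_E$ on the kernel of $\pi D_E\pi$ in the range of $\pi$. For odd $s$, the index pairing with a unitary $u\in M(r,C^\infty(M))$ is $\sfl(D_E,u^*D_Eu)$.

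\begin{theorem}\label{thm:obstruction}
If a commutative geometry is a limit of fuzzy spaces, then all of its index pairings vanish.
\end{theorem}

The operators in the proof are versions of the spectral localiser of Loring and Schulz-Baldes \cite{LS}.

\begin{proof}
First, spectral flow passes to the limit. Suppose $B_k(t)$ and $B(t)$, $0\le t\le1$, are linear paths that satisfy the hypotheses of lemma \ref{lem:eigen} for each $t$, with $D_E+B(t)$ invertible at both ends. Choose a subdivision $0=t_0<\dots<t_m=1$ and levels $c_j>0$ such that $\pm c_j$ is not an eigenvalue of $D_E+B(t)$ for $t_{j-1}\le t\le t_j$. The spectral flow is a signed sum of the numbers of eigenvalues in $[0,c_1]$ at $t_0$, in $[0,c_m]$ at $t_m$, and between $c_j$ and $c_{j+1}$ at $t_j$. The eigenvalues of $D_k+B_k(t)$ are Lipschitz in $t$, uniformly in $k$. So by lemma \ref{lem:eigen} and the compactness of $[0,1]$, the same subdivision and levels can be used for all large $k$, and they give the same numbers.

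\emph{Even $s$.} Put $e=2\pi-1$. Take $\mu$ larger than $2\sup_k\|[D_k,T_ke]\|$ and than $\|[D_E,e]\|$. For $0\le\sigma\le1$ and large $k$,
\begin{equation}
(\sigma D_k+\mu\Gamma_kT_ke)^2\ge\mu^2(T_ke)^2-\mu\|[D_k,T_ke]\|>0,
\end{equation}
since $(T_ke)^2-1\to0$. So $D_k+\mu\Gamma_kT_ke$ has the same signature as $\Gamma_kT_ke=\gamma\otimes T_ke$. This is zero because $\tr\gamma=0$. (Type $(0,0)$ has $D_k=0$ and is excluded for large $k$ by lemma \ref{lem:eigen}.) In the same way $D_k-\mu\Gamma_k$ has signature zero. The corresponding operators in $\cH_E$ are invertible by the same estimate, and passing to the limit gives
\begin{equation}\label{eq:evenflow}
\sfl(D_E-\mu\Gamma_E,\;D_E+\mu\Gamma_Ee)=0.
\end{equation}

Now deform $D_E$ linearly to $D^\pi=\pi D_E\pi+(1-\pi)D_E(1-\pi)$. The commutator with $e$ does not increase in norm, so both operators in \eqref{eq:evenflow} stay invertible. The path $D^\pi+\mu\Gamma_E(2t\pi-1)$ is constant on the range of $1-\pi$. On the range of $\pi$ its square is $(D^\pi)^2+\mu^2(2t-1)^2$, so the only eigenvalues that cross zero are those of $\mu(2t-1)\Gamma_E$ on the kernel of $\pi D_E\pi$. The left-hand side of \eqref{eq:evenflow} is therefore the index pairing.

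\emph{Odd $s$.} Define
\begin{equation}
X(u)=\begin{pmatrix}D_E&\mu u\\\mu u^*&-D_E\end{pmatrix},\qquad
X_k(u)=\begin{pmatrix}D_k&\mu T_ku\\\mu T_ku^*&-D_k\end{pmatrix}.
\end{equation}
Take $\mu$ larger than $2\sup_k\|[D_k,T_ku]\|$ and than $\|[D_E,u]\|$. Squaring shows that $X(u)$ is invertible, and that for large $k$ the matrix $X_k(u)$ stays invertible when $D_k$ is scaled to zero. It is then off-diagonal and has signature zero. The same holds for $X_k(1)$. Hence $\sfl(X(1),X(u))=0$.

Let $v=1\oplus u$. Then $vX(u)v^*-X(1)$ has norm $\|[D_E,u]\|<\mu$, while $X(1)^2\ge\mu^2$. So $X(u)$ is joined to $v^*X(1)v$ by invertible operators, and $\sfl(X(1),v^*X(1)v)=0$. By additivity and unitary invariance, $\sfl(X,v^*Xv)$ is unchanged by a bounded perturbation of $X$. Replacing $X(1)$ by $D_E\oplus-D_E$ gives $\sfl(D_E,u^*D_Eu)=0$.
\end{proof}

\subsection{Twisted Dirac operators}

Let $M$ be a spin manifold and let $F^+,F^-$ be real vector bundles with orthogonal connections. Denote the twisted Dirac operators by $D_{F^\pm}$. Define a commutative geometry of KO-dimension $d$ by
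\begin{equation}
E=(S\otimes F^+)\oplus(S\otimes F^-),\qquad D_E=D_{F^+}\oplus-D_{F^-},
\end{equation}
with real structure $J_S\otimes1$ on each summand, and chirality $\Gamma_S\oplus-\Gamma_S$ if $d$ is even. Write $mE$ for the direct sum of $m$ copies.

\begin{theorem}\label{thm:twisted}
The following are equivalent.
\begin{enumerate}
\item For some $m\ge1$, $mE$ has $\eta$-approximations of one fixed type for every $\eta>0$.
\item For some $m\ge1$, $mE$ is a limit of fuzzy spaces.
\item $\ch(F^+\otimes\C)=\ch(F^-\otimes\C)$ in $H^*(M;\Q)$.
\end{enumerate}
If $F^+$ and $F^-$ are stably isomorphic, one can take $m=1$.
\end{theorem}
\begin{proof}
The first statement implies the second. Suppose the second holds. By the index theorem \cite{AS} for even $d$, and its version for spectral flow \cite{APS} for odd $d$, the index pairing of $mE$ with a class $\xi\in K^d(M)$ is
\begin{equation}
\pm m\int_M\widehat A(M)\bigl(\ch(F^+\otimes\C)-\ch(F^-\otimes\C)\bigr)\ch\xi.
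\end{equation}
This vanishes by theorem \ref{thm:obstruction}. The classes $\ch\xi$ span the rational cohomology in degrees congruent to $d$ modulo 2, and $\widehat A(M)$ is invertible. So Poincar\'e duality gives the third statement.

Suppose the third statement holds. Then $[F^+\otimes\C]-[F^-\otimes\C]$ is a torsion element of $K(M)$. Passing to the underlying real bundles shows that $[F^+]-[F^-]$ is torsion in $KO(M)$. So for some $m\geq1$ and $l$ there is an isometric isomorphism
\begin{equation}
mF^+\oplus\R^l\cong mF^-\oplus\R^l,
\end{equation}
with $m=1$ in the stably isomorphic case. Let $E'$ be the double of $S\otimes\R^l$, with Dirac operator $D'$ and mass term $\tau'$ as in example \ref{ex:double}. Give $mE\oplus E'$ the Dirac operator $D_{mE}\oplus(D'+\mu\tau')$, with $\mu>0$. This is a commutative geometry with the same symbol, real structure and chirality as the double of $S\otimes(mF^+\oplus\R^l)$, and so it has a mass term.

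By theorem \ref{thm:main} it has $\eta$-approximations of a type that is independent of $\eta$ and $\mu$. Since $(D'+\mu\tau')^2\ge\mu^2$, the resolvent of the second summand has norm at most $1/\mu$. Restricting $U$ to the sections of $mE$ therefore gives an $(\eta+1/\mu)$-approximation of $mE$.
\end{proof}

The component of the third condition in degree zero says that $F^+$ and $F^-$ have the same rank. So neither a single spinor field, nor any number of copies of it, is a limit of fuzzy spaces of KO-dimension $d$. Among the geometries of this subsection, the two fields in corollary \ref{cor:spin} are the fewest possible, on every closed connected spin manifold.

\begin{thebibliography}{99}

\bibitem{AL} K. Aguilar and F. Latr\'emoli\`ere, Some applications of conditional expectations to convergence for the quantum Gromov--Hausdorff propinquity, arXiv:1708.00595.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry III, Math. Proc. Cambridge Philos. Soc. 79 (1976) 71--99.

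\bibitem{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators III, Ann. of Math. 87 (1968) 546--604.

\bibitem{Barrett} J. W. Barrett, Matrix geometries and fuzzy spaces as finite spectral triples, J. Math. Phys. 56 (2015) 082301.

\bibitem{BG} J. W. Barrett and J. Gaunt, Finite spectral triples for the fuzzy torus, arXiv:1908.06796.

\bibitem{Connes} A. Connes, Noncommutative geometry and reality, J. Math. Phys. 36 (1995) 6194--6231.

\bibitem{CGJ} H. Cornean, H. Garde and A. Jensen, Discrete approximations to Dirac operators and norm resolvent convergence, J. Spectr. Theory 12 (2022) 1589--1622.

\bibitem{FM} M. Furuta and S. Matsuo, The index of mesoscopic Wilson--Dirac operators: I, arXiv:2611.08266.

\bibitem{KKR} J. Kempe, A. Kitaev and O. Regev, The complexity of the local Hamiltonian problem, SIAM J. Comput. 35 (2006) 1070--1097.

\bibitem{LatAnnex} F. Latr\'emoli\`ere, Approximation of quantum tori by finite quantum tori for the quantum Gromov--Hausdorff distance, arXiv:math/0310214, \S5.

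\bibitem{LatSpec} F. Latr\'emoli\`ere, The Gromov--Hausdorff propinquity for metric spectral triples, arXiv:1811.10843.

\bibitem{LatTori} F. Latr\'emoli\`ere, Convergence of spectral triples on fuzzy tori to spectral triples on quantum tori, arXiv:2102.03729.

\bibitem{LatCont} F. Latr\'emoli\`ere, Continuity of almost commutative manifolds for the spectral propinquity, arXiv:2603.19128.

\bibitem{LatTwist} F. Latr\'emoli\`ere, How to approximate the flat spectral triple of a quantum torus by fuzzy tori: a twisted tale, arXiv:2607.01681.

\bibitem{LS} T. A. Loring and H. Schulz-Baldes, Finite volume calculation of $K$-theory invariants, New York J. Math. 23 (2017) 1111--1140; The spectral localizer for even index pairings, J. Noncommut. Geom. 14 (2020) 1--23.

\bibitem{NN} H. B. Nielsen and M. Ninomiya, Absence of neutrinos on a lattice I, Nucl. Phys. B 185 (1981) 20--40.

\bibitem{Phillips} J. Phillips, Self-adjoint Fredholm operators and spectral flow, Canad. Math. Bull. 39 (1996) 460--467.

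\bibitem{Post} O. Post, Spectral Analysis on Graph-like Spaces, Lecture Notes in Mathematics 2039, Springer, 2012.

\bibitem{Rieffel} M. A. Rieffel, Dirac operators for matrix algebras converging to coadjoint orbits, arXiv:2108.01136.

\bibitem{Wilson} K. G. Wilson, Quarks and strings on a lattice, in New Phenomena in Subnuclear Physics, ed. A. Zichichi, Plenum, 1977.

\end{thebibliography}

\end{document}
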